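\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\en}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ed}{\mathfrak E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\rt}{\vartheta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\large\textbf{RANDOM WALKS AND INDUCED DIRICHLET FORMS\\ WITHOUT SEPARATION OR DOUBLING}}
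\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Lau and Wong studied reversible random walks with return ratio $\lambda$ on the augmented tree of a self-similar set $K$, under the open set condition and for a doubling measure. We remove both hypotheses. For every system of contractive similitudes and every self-similar measure $\mu$, a class of walks containing theirs has Martin boundary $K$ and hitting distribution $\mu$, and induces an energy comparable to an explicit Besov seminorm. The same holds for every compactly supported probability measure on $\R^d$. Under the open set condition, the pointwise estimate $\Theta(\xi,\eta)\asymp|\xi-\eta|^{-\beta}/\mu(B(\xi,|\xi-\eta|))$ of the Na\"im kernel holds for these walks if and only if $\mu$ is doubling. For a biased Bernoulli measure on the dyadic augmented tree, no choice of conductances gives it. Once the volume is regularized, however, a walk satisfying the pointwise estimate exists for every measure.
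\end{abstract}

\tableofcontents

\section{Introduction}

The Dirichlet integral of a harmonic function on the unit disk can be computed from its boundary values, as a double integral against a kernel of order $|\xi-\eta|^{-2}$. This formula of Douglas was carried to general domains by Doob \cite{Do}, with a kernel found by Na\"im \cite{Na}, and to Markov chains by Silverstein \cite{Si}. Consider a transient reversible walk on a graph $X$ with root $\rt$, conductance $c$ and $m(x)=\sum_yc(x,y)$. Let $\M$ be its Martin boundary, $\nu$ its hitting distribution from $\rt$, and $Hu$ the Poisson integral of $u\in L^2(\M,\nu)$. Silverstein's formula reads
\begin{equation}\label{Sil}
\en_\M[u]:=\frac12\sum_{x,y}c(x,y)|Hu(x)-Hu(y)|^2=\frac{m(\rt)}2\iint|u(\xi)-u(\eta)|^2\,\Theta(\xi,\eta)\,d\nu(\xi)d\nu(\eta),
\end{equation}
where $\Theta$ is the \emph{Na\"im kernel}. To use it, one has to find $\M$ and $\nu$ and to estimate the form.

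On trees this was done by Kigami \cite{Ki}. For a self-similar set $K$, the appropriate graph is the \emph{augmented tree} of Kaimanovich \cite{Ka} and Lau and Wang \cite{LW}: the tree of words, with horizontal edges between nearby cells of the same level. Given probability weights $\{p_i\}$ with self-similar measure $\mu$, and $\lambda\in(0,1)$, Kong, Lau and Wong \cite{KLW1} put
\begin{equation}\label{klw}
c(x,x^-)=\lambda^{-|x|}p_x,\qquad c(x,y)\asymp c(x,x^-)\ \text{ on horizontal edges},
\end{equation}
where $x^-$ is the parent of $x$. Under the open set condition (OSC) they proved that $\M=K$ and $\nu=\mu$. For the natural weights they also obtained
\begin{equation}\label{pt}
\Theta(\xi,\eta)\asymp\frac1{\mu(B(\xi,|\xi-\eta|))\,|\xi-\eta|^\beta},\qquad\beta=\frac{\log\lambda}{\log r},
\end{equation}
where $r$ is the least contraction ratio. In \cite{KLW2} these results are extended to doubling measures on compact quasi-metric spaces. Kajino and Murugan \cite{KM} and Cao and Chen \cite{CC} have since proved analogues of \eqref{pt} for reflected diffusions on uniform domains, again with a doubling harmonic measure. Doubling is likewise assumed in the trace theorems for hyperbolic fillings \cite{BBS}.

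The hypotheses of \cite{KLW1,KLW2} come from Ancona's theorem \cite{An}, which needs transition probabilities bounded below, and they are restrictive. The OSC is equivalent to bounded degree \cite{LW}. Under it, conductances as in \eqref{klw} exist only if $\mu$ is doubling \cite[Theorem 4.8]{KLW1}, and on the Sierpi\'nski gasket this leaves a single weight vector.

In this paper we allow any iterated function system (IFS) of contractive similitudes on $\R^d$ whose attractor is not a point, and any positive weights. We keep the vertical conductances in \eqref{klw}. We ask that the \emph{total} horizontal conductance at $x$ be at most a constant times $c(x,x^-)$, and that the horizontal conductances satisfy an explicit lower bound (Definition \ref{adm}). We call such a walk \emph{$\lambda$-admissible}. Admissible walks always exist, and they include those of \cite{KLW1}. Under the OSC one may take $c(x,y)=\lambda^{-|x|}\min\{p_x,p_y\}$. Some change to \eqref{klw} is needed, since with overlaps the simple random walk need not converge to a point of $K$ (Example \ref{srw}).

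\begin{theorem}\label{A}
For every IFS, all weights and every $\lambda$-admissible walk, the Martin boundary is canonically homeomorphic to $K$, all its points are minimal, and the hitting distribution is $\mu$.
\end{theorem}

We may therefore write $\en_K$ for $\en_\M$. Put $\Var(u;E)=\inf_{a\in\R}\int_E|u-a|^2d\mu$, and
\begin{gather}
\N_\beta(u)=\int_0^\infty\!\!\int_{\R^d}\Var(u;B(z,t))\,\frac{dz\,dt}{t^{d+\beta+1}},\label{Nb}\\
V_a(\xi,\eta)=\mu(B(\xi,a|\xi-\eta|))+\mu(B(\eta,a|\xi-\eta|)),\qquad a>0.\notag
\end{gather}
Let $V_*(\xi,\eta)$ be the harmonic mean of $\mu(B(z,t))$ over all balls containing $\xi$ and $\eta$, with respect to $t^{-d-\beta-1}dz\,dt$.

\begin{theorem}\label{B}
In the setting of Theorem \ref{A}, for every $\lambda\in(0,1)$ and $u\in L^2(K,\mu)$,
\[
\en_K[u]\asymp\N_\beta(u)=C_{d,\beta}\iint\frac{|u(\xi)-u(\eta)|^2}{V_*(\xi,\eta)\,|\xi-\eta|^\beta}\,d\mu(\xi)d\mu(\eta).
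\]
If the IFS has the weak separation condition (in particular the OSC), or if $\mu$ is doubling, then $V_*$ can be replaced by any $V_a$, up to constants. For $\beta<2$, $\en_K$ is always a regular Dirichlet form.
\end{theorem}

It is natural to hope that \eqref{pt} also survives, perhaps with some $V_a$ as the volume. The lower bound does, and so does an integrated upper bound. The pointwise upper bound does not.

\begin{theorem}\label{C}
In the setting of Theorem \ref{A}, $\Theta$ is finite and continuous off the diagonal. For some $a_0,C\ge1$,
\[
\Theta(\xi,\eta)\ge\frac{C^{-1}}{\mu(B(\xi,a_0|\xi-\eta|))\,|\xi-\eta|^\beta},\qquad\int_{K\setminus B(\xi,t)}\Theta(\xi,\eta)\,d\mu(\eta)\le Ct^{-\beta}.
\]
Under the OSC, \eqref{pt} holds if and only if $\mu$ is doubling. Under the OSC with arbitrary weights, it holds up to a power of $\big|\log|\xi-\eta|\big|$ as $\eta\to\xi$, for $\mu$-a.e.\ $\xi$.
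\end{theorem}

The failure is not caused by our choice of walk. For a biased Bernoulli measure on $[0,1]$, no conductances on the dyadic augmented tree give $\Theta\asymp|\xi-\eta|^{-\beta}/V_a$ (Theorem \ref{planar}). What can be achieved in general is an estimate with the regularized volume
\[
\widetilde V(\xi,t)=\int(1+|\xi-\zeta|/t)^{-s}\,d\mu(\zeta),\qquad s>d.
\]
This is comparable to $\mu(B(\xi,t))$ when $\mu$ is doubling and $s$ is large.

\begin{theorem}\label{D}
Let $\mu$ be any probability measure on a compact set $K\subset\R^d$, and let $\beta>0$, $s>d$. On an augmented tree of $K$ of bounded degree (the symbolic one, for an IFS with the OSC) there is a reversible walk with Martin boundary $K$, hitting distribution $\mu$, and
\[
\Theta(\xi,\eta)\asymp\frac1{\widetilde V(\xi,|\xi-\eta|)\,|\xi-\eta|^\beta},\qquad\xi\ne\eta.
\]
\end{theorem}

The walk in Theorem \ref{D} is a Doob transform, and in general its return ratio is not constant. Its construction is the only place where we use Ancona's theorem. For the other results we study the walk conditioned to reach the root, which drifts upward. Nearby starting points soon reach a common cluster of cells, and a single horizontal step in that cluster dominates a fixed distribution, however unequal the weights are. This gives a weak Harnack inequality at the boundary, with constants independent of $\mu$.

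Section 2 collects the boundary theory that we need. Section 3 describes the graphs, in a generality that covers every compactly supported measure, and Section 4 introduces the walks. Theorem \ref{A} is proved in Section 5, Theorems \ref{C} and \ref{D} in Section 6, and Theorem \ref{B} in Section 7.

\section{Preliminaries}

Let $(X,\ed)$ be an infinite, connected, locally finite graph with root $\rt$. Write $|x|$ for the distance from $\rt$ to $x$, and $\J_n=\{x:|x|=n\}$. Let $c\ge0$ be symmetric and supported on $\ed$. Suppose that the walk $\{Z_n\}$ with $P(x,y)=c(x,y)/m(x)$ is irreducible and transient. We denote its Green function by $G$, the probability of ever visiting $y$ from $x$ by $F(x,y)$, and the hitting time of $\J_n$ by $T_n$. The graph energy is $\en_X[f]=\frac12\sum_{x,y}c(x,y)|f(x)-f(y)|^2$.

The following facts are in \cite[Chapter 7]{Wo2}. The Martin compactification $X\cup\M$ is the least one to which all the functions $M(x,\cdot)=G(x,\cdot)/G(\rt,\cdot)$ extend continuously. The walk converges a.s.\ to a point $Z_\infty$ of the minimal boundary $\M_{\min}$. Its law $\nu=\nu_\rt$ is the only measure on $\M_{\min}$ with $\int M(\cdot,\xi)d\nu(\xi)\equiv1$. Its law from $x$ is $\nu_x=M(x,\cdot)\nu$, and $Hu(x)=\int u\,d\nu_x$. For $\xi\in\M$, the \emph{$\xi$-process} has transition probabilities $P(x,y)M(y,\xi)/M(x,\xi)$ and laws $\PP^\xi_x$. It converges a.s.\ to $\xi$ if and only if $\xi\in\M_{\min}$.

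For $x\in X$ and $y\in X\cup\M$ put $\Theta(x,y)=M(x,y)/G(x,\rt)$. This is symmetric on $X\times X$. Let $\ell_k^\xi$ be the law under $\PP_\rt^\xi$ of the last vertex visited in $\J_k$.

\begin{theorem}[Silverstein \cite{Si}; see {\cite[Lemma 6.2, Theorem 7.2]{KLW1}}]\label{ThSil}
For $\xi,\eta\in\M$, the sums $\sum_z\ell_k^\xi(z)\Theta(z,\eta)$ increase with $k$. If $\Theta(\xi,\eta)$ denotes their limit, then \eqref{Sil} holds for all $u\in L^2(\M,\nu)$, with both sides possibly infinite.
\end{theorem}

\begin{theorem}[Ancona \cite{An}; see {\cite[Theorem 27.1]{Wo1}}]\label{ThAn}
Suppose that $(X,\ed)$ is hyperbolic, that $\inf_{(x,y)\in\ed}P(x,y)>0$, and that $P$ has spectral radius less than $1$. Then the Martin and hyperbolic compactifications agree, and $\M=\M_{\min}$. Moreover $F(x,y)\asymp F(x,w)F(w,y)$ whenever $w$ lies within a fixed distance of a geodesic from $x$ to $y$.
\end{theorem}

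Our main tool is the \emph{dual chain} $\{Y_n\}$, with
\[
\widehat P(x,y)=P(x,y)F(y,\rt)/F(x,\rt).
\]
Objects belonging to it carry a hat. The rows of $\widehat P$ sum to $1$ except at $\rt$, where the chain is killed with probability $1/G(\rt,\rt)$. It dies there almost surely. Since $\widehat G(x,y)=\Theta(x,y)G(\rt,y)G(y,\rt)$, we have
\begin{equation}\label{ThF}
\Theta(x,y)=\widehat F(x,y)\Theta(y,y),\qquad x,y\in X.
\end{equation}
Also $\Theta(\cdot,y)$ is $\widehat P$-superharmonic, and $\widehat P$-harmonic off $y$. For $\eta\in\M$, the function $\Theta(\cdot,\eta)$ is $\widehat P$-harmonic.

Let $\check Y$ be the trajectory of $Y$ read backward from its death. Call a set of paths \emph{open} if it consists of all paths that have an initial segment in some given family. The next lemma is a discrete form of classical facts about time reversal and fine limits \cite{Na,Do}.

\begin{lemma}\label{rev}
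(i) If $y_j\to\xi\in\M$ and $E$ is open, then $\PP^\xi_\rt(E)\le\liminf_j\widehat\PP_{y_j}(\check Y\in E)$.

(ii) If $\xi\in\M_{\min}$ and $\eta\in\M$, then $\Theta(\xi,\eta)=\liminf_{X\ni y\to\xi}\Theta(y,\eta)$, and $\Theta(Z_n,\eta)\to\Theta(\xi,\eta)$ $\PP_\rt^\xi$-a.s.
\end{lemma}

\begin{proof}
(i) By reversibility, $\check Y$ equals a given path from $\rt$ to $y$ with $\widehat\PP_y$-probability $1/G(\rt,y)$ times the product of the $P$'s along the path. Hence it begins with $x_0=\rt,x_1,\dots,x_i$ with probability $P(x_0,x_1)\cdots P(x_{i-1},x_i)M(x_i,y)$. As $y\to\xi$, this tends to the corresponding $\PP^\xi_\rt$-probability.

(ii) For $|y|>k$, let $\ell_k^y$ be the $\widehat\PP_y$-law of $Y_{T_k}$. The identity
\[
M(x,v)=\sum_{z\in\J_k}M(x,z)\,\ell_k^v(z),\qquad x\in\J_k,
\]
holds for $v=y$ by the first entrance decomposition of $\widehat G(y,x)$. It holds for $v=\xi$ by the last exit decomposition of the $\xi$-process started at $x$. The matrix $(G(x,z))_{x,z\in\J_k}$ is the Green matrix of the walk watched on $\J_k$, so it is invertible. Thus $\ell_k^y\to\ell_k^\xi$ as $y\to\xi$. Superharmonicity gives $\sum_z\ell_k^y(z)\Theta(z,\eta)\le\Theta(y,\eta)$, and therefore $\Theta(\xi,\eta)\le\liminf_{y\to\xi}\Theta(y,\eta)$. The reverse inequality follows from Fatou's lemma, because the $\xi$-process converges to $\xi$.

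By Dubins' inequality, the nonnegative supermartingale $\Theta(Y_n,\eta)$ upcrosses an interval $[a,a']$ at least $j$ times with probability at most $(a/a')^j$, from any starting point. By (i), $\Theta(Z_n,\eta)$ has $\PP_\rt^\xi$-a.s.\ finitely many downcrossings of each such interval, so it has a limit in $[0,\infty]$. The limit is at least $\Theta(\xi,\eta)$ by the first assertion. Its mean is at most $\Theta(\xi,\eta)$, by Fatou's lemma along the last exit times.
\end{proof}

\section{Self-similar sets and augmented trees}

Balls $B(z,t)$ are open Euclidean balls. Fix $r\in(0,1)$. The following is a variant of the index trees of \cite{KLW2,KLWa}, with no separation imposed.

\begin{definition}
A \emph{tree of cells} is a locally finite rooted tree $X$ with nonempty compact sets $K_x\subset\R^d$ such that
\[
K_x=\bigcup_{y^-=x}K_y,\qquad\diam K_x\le r^{|x|}.
\]
We write $K=K_\rt$. A system of \emph{weights} consists of numbers $p_x>0$ with $p_\rt=1$ and $p_x=\sum_{y^-=x}p_y$.
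\end{definition}

The weights define a probability $\mathbf p$ on the space of rays $\omega=(\omega_n)_{n\ge0}$ from $\rt$. Let $\kappa(\omega)$ be the point of $\bigcap_nK_{\omega_n}$. Let $\mu$ be the law of $\kappa$, and $\mu_x$ its conditional law given $\omega_{|x|}=x$. Then $\mu$ has support $K$, $\mu_x$ is carried by $K_x$, and $\mu=\sum_{x\in\J_n}p_x\mu_x$. For $Q\subset\J_n$ we write $p(Q)=\sum_{x\in Q}p_x$.

Two further conditions will be used only where stated:
\begin{itemize}
\item[(P)] $p_x\ge p_*p_{x^-}$ for all $x\ne\rt$ and some $p_*>0$;
\item[(B)] the number of $x\in\J_n$ for which $K_x$ meets $B(z,r^n)$ is bounded in $n$ and $z$.
\end{itemize}

\begin{example}\label{exs}
(a) Let $\{S_i\}$ be an IFS with ratios $r_i$, positive weights $p_i$ and attractor $K$, scaled so that $\diam K=1$. Put $r=\min r_i$. For a word $x$, let $S_x,r_x,p_x$ be the usual compositions and products. Let $\J_n$ consist of the words with $r_x\le r^n$ that have no proper prefix with this property, and put $K_x=S_x(K)$. Then $r^{n+1}<r_x\le r^n$ on $\J_n$, $\mu$ is the self-similar measure, and (P) holds. The OSC implies (B), by comparing volumes. The \emph{weak separation condition} (WSC) is (B) with distinct maps $S_x$ counted in place of words.

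(b) Let $\mu$ be any compactly supported probability measure, scaled to lie in a half-open cube of diameter $1$. Take for $X$ the half-open dyadic subcubes $x$ of positive measure, with $K_x=\operatorname{supp}(\mu|_x)$, $p_x=\mu(x)$ and $r=1/2$. This recovers $\mu$, and (B) holds. In particular, every nonempty compact set has, after scaling, a tree of cells with (B).
\end{example}

Fix $\gamma>0$. The \emph{augmented tree} $(X,\ed)$ has the edges of the tree, together with the horizontal edges $x\sim_hy$, where $x\ne y$, $|x|=|y|$ and $\dist(K_x,K_y)\le\gamma r^{|x|}$. It has bounded degree under (B).

Choose points $\iota(x)\in K_x$, and put $\Gamma=\max\{\gamma+2,1/r\}$. Then
\begin{equation}\label{step}
\diam(K_x\cup K_y)\le\Gamma r^{|x|},\qquad(x,y)\in\ed.
\end{equation}
We compactify $X$ to $\overline X=X\cup K$, where $x_j\to\xi\in K$ means that $|x_j|\to\infty$ and $\iota(x_j)\to\xi$. Thus $x_j\to\xi$ if and only if $x_j$ eventually lies in each box
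\[
U(\xi,t)=\{x\in X:\ r^{|x|}\le t,\ |\iota(x)-\xi|\le t\},\qquad t>0.
\]
The next result is needed only for Theorem \ref{D}.

\begin{theorem}[\cite{LW}, {\cite[Theorem 1.3]{KLWa}}]\label{hyp}
The graph $(X,\ed)$ is hyperbolic, its hyperbolic compactification is $\overline X$, and the Gromov product satisfies $r^{(\xi|\eta)}\asymp|\xi-\eta|$ on $K$.
\end{theorem}

\section{Constant return ratio and admissible walks}

Fix a tree of cells with weights, and $\lambda=r^\beta\in(0,1)$. For $b>0$ and $z\in\R^d$, define the \emph{cluster}
\[
Q_n(z)=\{x\in\J_n:K_x\cap B(z,br^n)\ne\emptyset\}.
\]
For distinct $x,y\in\J_n$ put
\begin{equation}\label{cb}
c_b(x,y)=\lambda^{-n}r^{-nd}\int_{\{z:\,x,y\in Q_n(z)\}}\frac{p_xp_y}{p(Q_n(z))}\,dz.
\end{equation}

\begin{definition}\label{adm}
A reversible walk on $(X,\ed)$ is \emph{$\lambda$-admissible} if there are $b>0$ and $\Lambda\ge1$ such that, for all $x\ne\rt$,
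\begin{itemize}
\item[(A1)] $c(x,x^-)=\lambda^{-|x|}p_x$;
\item[(A2)] $\sum_{y\sim_hx}c(x,y)\le\Lambda\,c(x,x^-)$;
\item[(A3)] $c(x,y)\ge\Lambda^{-1}c_b(x,y)$ for all $y\ne x$ with $|y|=|x|$.
\end{itemize}
\end{definition}

A vertex $x\in\J_n$ belongs to $Q_n(z)$ only for $z$ in a set of measure at most $Cr^{nd}$. Hence $\sum_yc_b(x,y)\le C\lambda^{-n}p_x$. Moreover, $c_b(x,y)>0$ exactly when $\dist(K_x,K_y)<2br^n$. So $c_{\gamma/2}$ is always an admissible choice of horizontal conductances. Under (B), so is $\lambda^{-n}\min\{p_x,p_y\}$, and so is any choice satisfying \eqref{klw}.

\begin{example}\label{srw}
Consider the $32$ similitudes that map a square onto one of its four quarters, with equal weights. Take $\gamma<1/2$, so that horizontal edges join intersecting cells. The simple random walk satisfies \eqref{klw} with $\lambda=1/32$.

A vertex of level $n\ge1$ has $33$ vertical neighbours, and at least $8^n$ horizontal neighbours in other columns of the dyadic grid. While the walk stays on level $n$, its successive columns form a reflected simple random walk on $2^n$ points. The mean time for the latter to visit both ends is at most $2\cdot4^n$. Considering the first $6^n$ changes of column, we see that the walk crosses the square during its first stay on level $n$, except with probability at most $2(4/6)^n+33(6/8)^n$. By the Borel--Cantelli lemma it a.s.\ has no limit in $\overline X$. Thus $\overline X$ is not its Martin compactification.
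\end{example}

Unless stated otherwise, the walk is now $\lambda$-admissible. In this section and the next, constants depend only on $d,r,\gamma,\lambda,b,\Lambda$. With $q=(1+\lambda^{-1}+\Lambda)^{-1}$ we have
\begin{equation}\label{m}
\lambda^{-|x|}p_x\le m(x)\le q^{-1}\lambda^{-|x|}p_x,\qquad P(x,x^-)\ge q.
\end{equation}
The following lemma and its proof are from \cite[Section 4]{KLW1}. They make no use of bounded degree.

\begin{lemma}\label{lev}
We have $\PP_x(T_k<\infty)=\lambda^{|x|-k}$ for $k\le|x|$, and $G(x,\rt)=\lambda^{|x|}/(1-\lambda)$. Also $\PP_\rt(Z_{T_n}=x)=p_x$ for $x\in\J_n$.
\end{lemma}

\begin{proof}
By (A1), the successive distinct values of $|Z_n|$ form a birth and death chain which, away from $0$, decreases with probability $\lambda/(1+\lambda)$. This gives the first two formulas. Let $G_n$ be the Green function of the walk killed on reaching $\J_n$. By reversibility,
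\[
\PP_\rt(Z_{T_n}=x)=G_n(\rt,x^-)P(x^-,x)=G_n(x^-,\rt)\,c(x,x^-)/m(\rt).
\]
Since $G_n(x^-,\rt)$ depends only on $n$, this probability is proportional to $p_x$.
\end{proof}

It follows that $\widehat P(x,y)=\lambda^{|y|-|x|}P(x,y)$. In particular $\widehat P(x,x^-)\ge q$, and
\begin{equation}\label{back}
\widehat\PP_x(T_k<\infty)=\lambda^{k-|x|},\qquad k\ge|x|.
\end{equation}
Let $N_j$ be the total number of visits of a trajectory to $\J_j$, and put
\[
L_k=\Gamma\sum_{j\ge k}r^jN_j.
\]
By \eqref{step}, $L_k$ bounds the total length, measured through $\iota$, of all steps that start at levels $\ge k$.

\begin{lemma}\label{len}
There are $C,\theta>0$ such that, for all $x\in X$, $k\ge0$ and $t>0$,
\begin{gather}
\PP_x(L_k\ge t)+\widehat\PP_x(L_k\ge t)\le C\exp(-\theta tr^{-k}),\label{exp}\\
\PP_x(L_0\ge t)\le C\lambda^{|x|}t^{-\beta}.\label{poly}
\end{gather}
\end{lemma}

\begin{proof}
From any vertex of $\J_j$, the walk $Z$ steps to $\J_{j+1}$ and never returns with probability at least $q(1-\lambda)$. By \eqref{back}, the same bound holds for $Y$ stepping to $\J_{j-1}$ (or dying, if $j=0$) and never returning. So for both chains $\EE e^{\theta_0N_j}\le C$, for some $\theta_0>0$, uniformly in $j$ and in the starting point. Now $(1-r)r^{-k}L_k/\Gamma$ is a convex combination of the $N_j$. Jensen's inequality gives \eqref{exp}.

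If $k\le|x|$ is the least level visited by $Z$, then $T_k<\infty$ and $L_0=L_k$. Conditionally on $T_k<\infty$, the path up to $T_k$ has the law of $Y$ stopped at $T_k$, and it continues as $Z$. Splitting $L_k$ at that time gives
\[
\PP_x(L_0\ge t)\le C\sum_{k=0}^{|x|}\lambda^{|x|-k}e^{-\theta tr^{-k}/2}\le C\lambda^{|x|}t^{-\beta}\sum_{k\in\mathbb Z}(tr^{-k})^\beta e^{-\theta tr^{-k}/2}.
\]
The last sum is bounded in $t$.
\end{proof}

\begin{corollary}\label{crude}
For $x,y\in X$,
\begin{equation}\label{diag}
\Theta(x,x)\asymp\frac{\lambda^{-|x|}}{p_x},\qquad\Theta(x,y)\le\frac{C}{p_x\,|\iota(x)-\iota(y)|^\beta}.
\end{equation}
\end{corollary}

\begin{proof}
By reversibility, Lemma \ref{lev} and \eqref{m}, $G(\rt,x)\asymp p_x$. Hence $\Theta(x,y)=\Theta(y,x)\asymp G(y,x)/(\lambda^{|y|}p_x)$. The bound on $N_j$ gives $G(x,x)\asymp1$. Finally $G(y,x)=F(y,x)G(x,x)$, and \eqref{poly} bounds $F(y,x)$.
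\end{proof}

\section{Martin boundary and hitting distribution}

We first show that the dual chain, started near $\xi$, has a definite chance of climbing to level $n$ while staying near $\xi$.

\begin{lemma}\label{climb}
For each $a>0$ there are $\delta,\varepsilon\in(0,1)$ with the following property. Let $\xi\in K$, $n\ge0$ and $y\in U(\xi,\delta r^n)$. With $\widehat\PP_y$-probability at least $\varepsilon$, the cell of every vertex visited up to time $T_n$ meets $B(\xi,ar^n)$.
\end{lemma}

\begin{proof}
Choose $j\ge1$ with $r^j\le a/2$ and $C\exp(-\theta ar^{-j}/2)\le1/2$, where $C,\theta$ are as in \eqref{exp}. Put $\delta=r^j$. Then $|y|\ge n+j$. With probability at least $1/2$, $\iota(Y)$ stays in $B(\xi,ar^n)$ up to time $T_{n+j}$. With conditional probability at least $q^j$, the next $j$ steps go to parents, and such steps enlarge the cell.
\end{proof}

The next inequality takes the place of Ancona's theorem. Put $A=1+2b$.

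\begin{proposition}[Weak Harnack inequality]\label{WH}
There are $\delta,\varepsilon\in(0,1)$ such that the following holds for all $\xi\in K$ and $n\ge1$. There is a probability $\pi$ on $\{x\in\J_n:K_x\subset B(\xi,Ar^n)\}$ with
\[
f(y)\ge\varepsilon\sum_x\pi(x)f(x),\qquad y\in U(\xi,\delta r^n),
\]
for every $f$ that is nonnegative on $U=U(\xi,Ar^n)$ and its neighbours and satisfies $\widehat Pf\le f$ on $U$.
\end{proposition}

\begin{proof}
Let $B'=B(\xi,br^n/2)$, with Lebesgue measure $|B'|$. For $z\in B'$ the cluster $Q_n(z)$ is nonempty, and its cells lie in $B(\xi,Ar^n)$. Define
\[
\pi(x)=\frac1{|B'|}\int_{B'}\frac{p_x\mathbf 1_{Q_n(z)}(x)}{p(Q_n(z))}\,dz.
\]
Suppose that $v\in\J_n$ and $K_v$ meets $B'$. Then $v\in U$, and $v\in Q_n(z)$ for every $z\in B'$. So (A3) and \eqref{m} give, for $x\in\J_n\setminus\{v\}$,
\[
\widehat P(v,x)=\frac{c(v,x)}{m(v)}\ge\frac{q\,|B'|}{\Lambda r^{nd}}\,\pi(x)\ge\varepsilon_1\pi(x),
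\]
with a constant $\varepsilon_1\in(0,1)$. Thus $f(v)\ge\varepsilon_1\sum_{x\ne v}\pi(x)f(x)$. Since also $f(v)\ge\pi(v)f(v)$, we get
\[
f(v)\ge\tfrac12\varepsilon_1\sum_x\pi(x)f(x).
\]
By Lemma \ref{climb} with $a=b/2$, the chain started at $y$ reaches such a vertex $v$ before leaving $U$, with probability bounded below. Optional stopping completes the proof.
\end{proof}

The passage to an oscillation estimate is the usual one from elliptic regularity theory.

\begin{corollary}\label{oscil}
There are $C,\sigma>0$ such that, if $0<t'\le t<1$ and $f$ is bounded and $\widehat P$-harmonic on $U(\xi,t)$, then
\[
\osc_{U(\xi,t')}f\le C(t'/t)^\sigma\osc_{U(\xi,t)}f.
\]
\end{corollary}

\begin{proof}
Put $A'=A(1+\Gamma)$. The box $U(\xi,Ar^n)$ and its neighbours lie in $U'=U(\xi,A'r^n)$. If $A'r^n\le t$, then $\rt\notin U'$, so constants are $\widehat P$-harmonic on $U'$. Apply Proposition \ref{WH} to $\sup_{U'}f-f$ and to $f-\inf_{U'}f$, and add the results. This gives $\osc_{U(\xi,\delta r^n)}f\le(1-\varepsilon)\osc_{U'}f$. Now iterate.
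\end{proof}

\begin{theorem}\label{Martin}
For any tree of cells with weights and any $\lambda$-admissible walk, the Martin compactification is $\overline X$, $\M_{\min}=K$, and $\nu=\mu$.
\end{theorem}

\begin{proof}
Fix $x\in X$. By \eqref{ThF}, the function $y\mapsto\Theta(y,x)$ is bounded, and it is $\widehat P$-harmonic off $x$. By Corollary \ref{oscil} it has a limit at every point of $K$. Hence $M(x,\cdot)=G(x,\rt)\Theta(\cdot,x)$ extends continuously to $\overline X$. So the identity of $X$ extends to a continuous map of $\overline X$ onto $X\cup\M$, which takes $K$ onto $\M$.

We claim that for $\xi\in K$ the process defined by $M(\cdot,\xi)$ converges to $\xi$ in $\overline X$. Fix $t>0$. Let $E_k$ be the open set of paths that, at or after a visit to $\J_{2k}$, visit a vertex $v$ with $|\iota(v)-\xi|\ge2t$. Start $Y$ at $y$, where $|y|>2k$ and $|\iota(y)-\xi|<t$. If $L_k<t$, then $\iota(Y)$ stays in $B(\xi,2t)$ up to time $T_k$. In that case, $\check Y\in E_k$ forces $Y$ to visit $\J_{2k}$ after $T_k$. By \eqref{exp}, \eqref{back} and Lemma \ref{rev}(i),
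\[
\PP^\xi_\rt(E_k)\le C\exp(-\theta tr^{-k})+\lambda^k.
\]
The $\xi$-process is transient, so it visits every level and $|Z_n|\to\infty$. Letting $k\to\infty$ and then $t\to0$ proves the claim.

Distinct points of $K$ therefore give distinct functions $M(\cdot,\xi)$, so the map above is a homeomorphism. The claim also shows that every $\xi$ is minimal. Finally, $Z_{T_n}\to Z_\infty$ in $\overline X$. By Lemma \ref{lev}, the law of $\iota(Z_{T_n})$ is $\sum_{x\in\J_n}p_x\delta_{\iota(x)}$, which tends weakly to $\mu$. Thus $\nu=\mu$.
\end{proof}

Theorem \ref{A} is the case of Example \ref{exs}(a). The strong Markov property at $T_n$ also gives
\begin{equation}\label{mix}
\sum_{x\in\J_n}p_x\nu_x=\mu.
\end{equation}

\section{Estimation of the Na\"im kernel}

For distinct $\xi,\eta\in K$ we write $\rho=|\xi-\eta|$. Let $n(\rho)$ be the integer $n\ge0$ with $r^{n+1}<\rho\le r^n$, and put
\[
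\underline p(\xi,\rho)=\min\{p_x:\ x\in\J_{n(\rho)},\ K_x\cap B(\xi,\rho)\ne\emptyset\}.
\]

\begin{theorem}\label{Naim}
For any $\lambda$-admissible walk there are $a_0,C\ge1$ such that, for all distinct $\xi,\eta\in K$ and all $t>0$:
\begin{itemize}
\item[(i)] $\Theta(\xi,\eta)\ge C^{-1}\rho^{-\beta}/\mu(B(\xi,a_0\rho))$;
\item[(ii)] $\int_{K\setminus B(\xi,t)}\Theta(\xi,\cdot)\,d\mu\le Ct^{-\beta}$;
\item[(iii)] under (P), $\Theta(\xi,\eta)\le C\rho^{-\beta}/\underline p(\xi,\rho)$, and $\Theta$ is continuous on $\overline X\times\overline X$ off the diagonal.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $\delta,\varepsilon$ from Proposition \ref{WH}, and $a_0=2A/(\delta r)$. If $2\rho>\delta r$, then $B(\xi,a_0\rho)\supset K$, and it suffices that $\Theta(\xi,\eta)\ge\Theta(\rt,\eta)=1-\lambda$ by Theorem \ref{ThSil}.

Otherwise let $n\ge1$ be the largest integer with $2\rho\le\delta r^n$. All vertices sufficiently close to $\xi$ or to $\eta$ lie in $U(\xi,\delta r^n)$. Applying Proposition \ref{WH} to $\Theta(\cdot,x)$ and letting $y\to\eta$ gives $\Theta(x,\eta)\ge\varepsilon\pi(x)\Theta(x,x)$ for $x\in\J_n$. Now apply it to $\Theta(\cdot,\eta)$ and let $y\to\xi$. By Lemma \ref{rev}(ii), \eqref{diag} and the Cauchy--Schwarz inequality,
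\[
\Theta(\xi,\eta)\ge C^{-1}\lambda^{-n}\sum_x\frac{\pi(x)^2}{p_x}\ge\frac{C^{-1}\lambda^{-n}}{p(\operatorname{supp}\pi)}\ge\frac{C^{-1}\lambda^{-n}}{\mu(B(\xi,Ar^n))}.
\]
Here $Ar^n\le a_0\rho$ and $\lambda^{-n}\asymp\rho^{-\beta}$.

(ii) If $|\iota(y)-\xi|\le t/2$, then \eqref{poly} gives
\[
\int_{K\setminus B(\xi,t)}\Theta(y,\cdot)\,d\mu=\frac{\nu_y(K\setminus B(\xi,t))}{G(y,\rt)}\le Ct^{-\beta}.
\]
Let $y\to\xi$ along a sequence, and use Lemma \ref{rev}(ii) and Fatou's lemma.

(iii) We stop the dual chain on leaving a region that widens with depth, which makes deep exits very unlikely. Let $n_0$ be the least integer with $\Gamma r^{n_0}\le\rho/8$. Then $n_0-n(\rho)$ is positive and bounded. Put
\[
\rho_k=\frac\rho2-\frac\rho4\,r^{(k-n_0)/2}\quad(k\ge n_0),\qquad\mathcal U=\{v:\ |v|>n_0,\ |\iota(v)-\xi|<\rho_{|v|}\}.
\]
Start $Y$ at $x$, where $|x|>n_0$ and $|\iota(x)-\xi|<\rho/4$. Let $\tau$ be its exit time from $\mathcal U$, which precedes its death. Then $|Y_\tau|\ge n_0$ and $|\iota(Y_\tau)-\xi|\le5\rho/8$.

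Suppose that $|Y_\tau|=k>n_0$, so that $|\iota(Y_\tau)-\xi|\ge\rho_k$. Consider the last time before $\tau$ at which $Y$ is on level $k-1$, or time $0$ if there is none. At that time $|\iota(Y)-\xi|<\rho_{k-1}$, and from then until $\tau$ the level is at least $k-1$. Therefore $L_{k-1}\ge\rho_k-\rho_{k-1}$. Since $\rho\ge r^{n_0}$, \eqref{exp} yields a constant $\theta'>0$ with
\[
\widehat\PP_x(|Y_\tau|=k)\le C\exp\big(-\theta'r^{-(k-n_0)/2}\big),\qquad k\ge n_0.
\]
On this event, the cell of the ancestor of $Y_\tau$ in $\J_{n(\rho)}$ meets $B(\xi,\rho)$. So $p_{Y_\tau}\ge p_*^{\,k-n(\rho)}\underline p(\xi,\rho)$.

If $|\iota(y)-\eta|<\rho/8$, then $\Theta(\cdot,y)$ is bounded and $\widehat P$-harmonic on $\mathcal U$, and $|\iota(Y_\tau)-\iota(y)|\ge\rho/4$. By \eqref{diag},
\[
\Theta(x,y)=\widehat\EE_x\Theta(Y_\tau,y)\le\frac{C\rho^{-\beta}}{\underline p(\xi,\rho)}\sum_{j\ge0}p_*^{-j}\exp(-\theta'r^{-j/2})\le\frac{C\rho^{-\beta}}{\underline p(\xi,\rho)}.
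\]
Thus $\Theta$ is bounded on $U(\xi,t)\times U(\eta,t)$ for small $t$. It is $\widehat P$-harmonic there in each variable, so by Corollary \ref{oscil} it has a joint limit at $(\xi,\eta)$. By Lemma \ref{rev}(ii), the limit is $\Theta(\xi,\eta)$. Both assertions follow.
\end{proof}

Together with Theorem \ref{Naim}, the next result proves Theorem \ref{C}.

\begin{theorem}\label{OSC}
Let the IFS satisfy the OSC, and let the walk be $\lambda$-admissible. The following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ is doubling;
\item[(b)] the estimate \eqref{pt} holds;
\item[(c)] $\Theta(\xi,\eta)\le C\rho^{-\beta}/V_a(\xi,\eta)$ for some $a,C>0$ and all $\xi\ne\eta$.
\end{itemize}
Moreover, for arbitrary weights there is $C$ such that, for $\mu$-a.e.\ $\xi$ and all $\eta\ne\xi$ sufficiently close to $\xi$,
\begin{equation}\label{logs}
|\log\rho|^{-C}\le\Theta(\xi,\eta)\,\rho^\beta\mu(B(\xi,\rho))\le|\log\rho|^C.
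\end{equation}
\end{theorem}

\begin{proof}
By Schief's theorem \cite{Sc}, the open set $O$ in the OSC can be chosen to contain a ball $B(\xi_0,\delta_0)$ with $\xi_0\in K$. The set $S_x(O)$ meets $K_y$ only if one of the words $x,y$ is a prefix of the other. In particular $\mu(S_x(O))\le p_x$. For $x\in\J_n$, the ball $B(S_x\xi_0,\delta_0r^{n+1})$ lies in $S_x(O)$, so it meets no other cell of level $n$.

(a)$\Rightarrow$(b). By the last remark and doubling, $\underline p(\xi,\rho)\ge C^{-1}\mu(B(\xi,\rho))$. Apply Theorem \ref{Naim}(i) and (iii).

(b)$\Rightarrow$(c). This follows from the symmetry of $\Theta$, with $a=1$.

(c)$\Rightarrow$(a). Fix $k$ so large that $r^{1-k}/2-1\ge\max\{1,3/(ar)\}$. Let $\zeta\in K$ and $r^n<t\le r^{n-1}$. We may assume $n>k$, since balls of larger radius centred in $K$ have measure bounded below. Take $x\in\J_n$ with $\zeta\in K_x$, so that $K_x\subset B(\zeta,t)$. Let $w$ be the ancestor of $x$ in $\J_{n-k}$, and put $\xi=S_x\xi_0$.

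As $\diam K_w>r^{n-k+1}$, there is a descendant $y\in\J_n$ of $w$ such that $\eta=S_y\xi_0$ satisfies $\rho\ge r^{n-k+1}/2-r^n$. Hence $\rho\ge r^n$ and $B(\zeta,2t)\subset B(\xi,a\rho)$.

Apply Lemma \ref{climb} with radius $\delta_0r^{n+1}$. From any vertex $x'$ close enough to $\xi$, the dual chain enters $\J_n$ at $x$ with probability at least $\varepsilon$. So $\widehat F(x',w)\ge\varepsilon q^k$. The same holds for $y'$ close to $\eta$. By \eqref{ThF} and symmetry,
\[
\Theta(x',y')\ge\widehat F(x',w)\Theta(w,y')=\widehat F(x',w)\widehat F(y',w)\Theta(w,w).
\]
Passing to the limit and using \eqref{diag} and (P), we get $\Theta(\xi,\eta)\ge C^{-1}\lambda^{-n}/p_x$, with $C$ depending on $k$. Now (c) gives
\[
\mu(B(\zeta,2t))\le V_a(\xi,\eta)\le Cp_x\le C\mu(B(\zeta,t)).
\]

For \eqref{logs}, choose a word $\mathbf w$ with $K_{\mathbf w}\subset O$, and let $\delta_1=\dist(K_{\mathbf w},\R^d\setminus O)$. By the Borel--Cantelli lemma, $\mu$-a.e.\ $\xi$ has a coding $i_1i_2\cdots$ with the following property. For every large $l$, there is $j\in[l-C\log l,\,l]$ such that $i_{j+1}i_{j+2}\cdots$ begins with $\mathbf w$.

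Take the largest $l$ with $\delta_1r_{i_1\cdots i_l}\ge a_0\rho$, so that $l\asymp|\log\rho|$, and put $x=i_1\cdots i_j$. Then $B(\xi,a_0\rho)\subset S_x(O)$. Every word of level $n(\rho)$ or $n(\rho)+1$ whose cell meets this ball is a prefix of $x$, or extends $x$ by at most $C\log l$ letters. Consequently
\[
\underline p(\xi,\rho)\ge l^{-C}p_x,\qquad l^{-C}p_x\le\mu(B(\xi,\rho))\le\mu(B(\xi,a_0\rho))\le p_x.
\]
Theorem \ref{Naim}(i) and (iii) now give \eqref{logs}.
\end{proof}

One might try to restore the pointwise estimate by leaving the admissible class. In general this is impossible. The inequality \eqref{tp} below is a boundary version of the positivity of circular minors in planar networks \cite{CIM}.

\begin{theorem}\label{planar}
Let $S_1(\xi)=\xi/2$, $S_2(\xi)=(\xi+1)/2$, $p_1\ne p_2$ and $\gamma<1$. Let $a,\beta>0$. No transient reversible walk along the edges of $(X,\ed)$ with Martin compactification $\overline X$ and hitting distribution $\mu$ satisfies $\Theta\asymp\rho^{-\beta}/V_a$.
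\end{theorem}

\begin{proof}
Suppose that there is such a walk. Place $x$ at height $2^{-|x|}$ above the midpoint of $K_x$. This draws the graph in the upper half-plane without crossings. Let $\xi_1<\xi_2<\xi_3<\xi_4$ be minimal points, and write $\Theta_{ij}=\Theta(\xi_i,\xi_j)$. We claim that
\begin{equation}\label{tp}
\Theta_{13}\Theta_{24}\le\Theta_{14}\Theta_{23}.
\end{equation}
If not, choose $t$ with $\Theta_{14}/\Theta_{13}<t<\Theta_{24}/\Theta_{23}$. Put
\[
\phi(y)=\frac{\Theta(y,\xi_4)}{\Theta(y,\xi_3)}=\frac{M(y,\xi_4)}{M(y,\xi_3)}.
\]
By Lemma \ref{rev}(ii), the set $\{\phi<t\}$ contains a path converging to $\xi_1$. Start the $\xi_3$-process at a vertex of this path. Then $\phi(Z_n)$ is a positive martingale starting below $t$, so it stays below $t$ with positive probability. Hence $\{\phi<t\}$ contains a doubly infinite path from $\xi_1$ to $\xi_3$. The same argument for $1/\phi$ gives a path from $\xi_2$ to $\xi_4$ in $\{\phi>t\}$. By planarity the two paths share a vertex, which is absurd. This proves \eqref{tp}.

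Assume that $p_1<p_2$, and put $R=1+1/a$. Minimal points have full $\mu$-measure, so they are dense. For large $n$, choose minimal points
\[
\xi_i=\tfrac12+(R^{2i/5}+o(1))\,2^{-n},\qquad i=1,2,3,4.
\]
An interval of length comparable to $2^{-n}$ ending at $1/2$ has measure comparable to $p_2^n$. One beginning at $1/2$ has measure comparable to $p_1^n$. For $i<j$, the ball $B(\xi_i,a|\xi_i-\xi_j|)$ reaches past $1/2$ precisely when $(\xi_j-\frac12)/(\xi_i-\frac12)>R$. So $V_a\asymp p_2^n$ for the pair $(\xi_1,\xi_4)$, and $V_a\asymp p_1^n$ for the other three pairs in \eqref{tp}. All four distances are comparable. Thus \eqref{tp} gives $p_2^n\le Cp_1^n$, which is false for large $n$.
\end{proof}

We now prove Theorem \ref{D}. We use the classical invariance of the Na\"im kernel under Doob transforms: we first build a dual chain with the desired kernel, and then adjust the hitting distribution.

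\begin{theorem}\label{Doob}
Let $X$ be a tree of cells with (B), let $\mu$ be any probability measure on $K$, and let $\beta>0$, $s>d$. There is a reversible walk on $(X,\ed)$ with Martin compactification $\overline X$, $\M_{\min}=K$, hitting distribution $\mu$, and $\Theta(\xi,\eta)\asymp\rho^{-\beta}/\widetilde V(\xi,\rho)$.
\end{theorem}

\begin{proof}
Put $\lambda=r^\beta$ and $W(x)=\lambda^{|x|}\widetilde V(\iota(x),r^{|x|})$. Moving $\xi$ by $O(t)$, or multiplying $t$ by a bounded factor, changes $\widetilde V(\xi,t)$ by a bounded factor. Hence $W(x)\asymp W(y)$ on edges, and $W(\rt)\asymp1$.

For $x\in\J_n$ and $\zeta\in K$, summing over the descendants $y\in\J_{n+k}$ of $x$ gives
\[
\sum_y\Big(1+\frac{|\iota(y)-\zeta|}{r^{n+k}}\Big)^{-s}\le C\Big(1+\frac{|\iota(x)-\zeta|}{r^n}\Big)^{-s}.
\]
Indeed, the left side is always bounded, by (B) and $s>d$. If $|\iota(x)-\zeta|>2r^n$, it has at most $Cr^{-kd}$ terms, each at most $Cr^{ks}(|\iota(x)-\zeta|/r^n)^{-s}$. Integrating in $\zeta$ and summing over $k\ge0$, we obtain
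\begin{equation}\label{Wsum}
\sum_{y:\ y=x\text{ or }y\text{ descends from }x}W(y)\le CW(x).
\end{equation}

Define $\tilde c(x,y)=W(x)+W(y)$ on edges, $\tilde m(x)=\sum_y\tilde c(x,y)+\mathbf 1_{\{x=\rt\}}$, and $\widetilde P(x,y)=\tilde c(x,y)/\tilde m(x)$. Then $\tilde m\asymp W$, and $\widetilde P$ is bounded below on edges. This chain is killed only at $\rt$. The total conductance is finite by \eqref{Wsum}, so the chain without killing is recurrent. Thus $\widetilde F(x,\rt)=1$ for all $x$.

Let $f$ have finite support, and set $f(\rt^-)=0$. Telescoping along rays, and then using \eqref{Wsum} and the Cauchy--Schwarz inequality, we get
\[
\sum_yW(y)f(y)^2\le C\sum_xW(x)|f(x)^2-f(x^-)^2|\le C\,\langle(I-\widetilde P)f,f\rangle_{\tilde m}^{1/2}\Big(\sum_xW(x)f(x)^2\Big)^{1/2}.
\]
As $\widetilde P$ is self-adjoint with nonnegative entries, its norm on $\ell^2(\tilde m)$ is less than $1$. In particular $\widetilde G(x,x)\asymp1$.

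Positive $\widetilde P$-harmonic functions $h$ with $h(\rt)=1$ exist: take a subsequential limit of $\widetilde M(\cdot,y)=\widetilde G(\cdot,y)/\widetilde G(\rt,y)$ as $|y|\to\infty$. For any such $h$, the conductances $\tilde c(x,y)h(x)h(y)$ define the walk
\[
P(x,y)=\widetilde P(x,y)h(y)/h(x).
\]
Since $h(x)\asymp h(y)$ on edges, and by Theorem \ref{hyp}, this walk satisfies the hypotheses of Theorem \ref{ThAn}. Its Martin kernel is $\widetilde M(x,y)/h(x)$. So $\widetilde M(x,\cdot)$ extends continuously to $\overline X$, and Ancona's inequality holds for $\widetilde F$.

We may now make the particular choice $h=\int\widetilde M(\cdot,\xi)\,d\mu(\xi)$. For the resulting walk $\int M(\cdot,\xi)d\mu(\xi)\equiv1$, so $\nu=\mu$.

The function $h$ cancels from the Na\"im kernel:
\[
\Theta(x,y)=\frac{\widetilde G(x,y)}{\widetilde G(x,\rt)\widetilde G(\rt,y)}=\frac{\tilde m(\rt)}{\widetilde G(\rt,\rt)^2}\cdot\frac{\widetilde G(x,y)}{\tilde m(y)}.
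\]
Let $w$ be the ancestor of $x$ on level $\lfloor(x|y)\rfloor$. By hyperbolicity, $w$ is within a bounded distance of each side of a geodesic triangle with vertices $\rt,x,y$. Since $\widetilde F(\cdot,\rt)=1$, Ancona's inequality gives $\widetilde F(x,w)\asymp\widetilde F(y,w)\asymp1$. Using it once more, together with reversibility,
\[
\Theta(x,y)\asymp\widetilde F(x,w)\frac{\widetilde G(w,y)}{\tilde m(y)}=\widetilde F(x,w)\widetilde F(y,w)\frac{\widetilde G(w,w)}{\tilde m(w)}\asymp\frac1{W(w)}.
\]
For $x$ near $\xi$ and $y$ near $\eta$ we have $r^{|w|}\asymp\rho$ and $|\iota(w)-\xi|\le C\rho$. So $W(w)\asymp\rho^\beta\widetilde V(\xi,\rho)$, and Lemma \ref{rev}(ii) finishes the proof.
\end{proof}

\section{Induced Dirichlet forms}

We return to a $\lambda$-admissible walk on an arbitrary tree of cells with weights. Describing Besov spaces by local approximation is classical \cite{JW}, and the comparison below follows the usual trace and extension scheme (cf.\ \cite{BBS}). Doubling is avoided because the unnormalized quantity $\Var(u;E)$ increases with $E$.

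For $u\in L^2(\mu)$ put
\[
D_u(t)=t^{-d}\int_{\R^d}\Var(u;B(z,t))\,dz,
\]
so that $\N_\beta(u)=\int_0^\infty D_u(t)t^{-\beta-1}dt$. The function $t^dD_u(t)$ is nondecreasing. Also $D_u(t)\le C\Var(u;K)$, with a reverse inequality for $t\ge2$. Hence, for each $a>0$,
\begin{equation}\label{disc}
\N_\beta(u)\asymp\Var(u;K)+\sum_{n\ge1}\lambda^{-n}D_u(ar^n).
\end{equation}

\begin{lemma}\label{Schur}
Let $\mathfrak m$ be a measure on $\{(\xi,\eta):|\xi-\eta|\le t\}$ whose two marginals are at most $\mu$. Then $\iint|u(\xi)-u(\eta)|^2d\mathfrak m\le CD_u(2t)$.
\end{lemma}

\begin{proof}
For every ball $B$, the integral over $B\times B$ is at most $4\Var(u;B)$. Each pair $(\xi,\eta)$ lies in $B(z,2t)\times B(z,2t)$ for all $z\in B(\xi,t)$. Integrate in $z$.
\end{proof}

\begin{theorem}\label{energy}
For all $u\in L^2(K,\mu)$, we have $\en_K[u]\asymp\N_\beta(u)$. The constants depend only on $d,r,\gamma,\lambda,b,\Lambda$.
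\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $f(x)=\int u\,d\mu_x$, and
\[
\mathfrak m_n=\lambda^n\sum_{x\in\J_n}\sum_yc(x,y)\,\mu_x\otimes\mu_y.
\]
By \eqref{m}, both marginals of $\mathfrak m_n$ are at most $C\mu$. By \eqref{step}, it is carried by $\{|\xi-\eta|\le\Gamma r^n\}$. Jensen's inequality, Lemma \ref{Schur} and \eqref{disc} give
\[
\en_X[f]\le\sum_{n\ge0}\lambda^{-n}\iint|u(\xi)-u(\eta)|^2d\mathfrak m_n\le C\N_\beta(u).
\]
Let $f_n(x)=\EE_xf(Z_{T_n})$ for $|x|<n$, and $f_n=f$ elsewhere. By the Dirichlet principle, $\en_X[f_n]\le\en_X[f]$.

By Lemma \ref{lev}, the maps $u\mapsto f(Z_{T_n})$ are contractions from $L^2(\mu)$ to $L^2(\PP_\rt)$. They converge to the isometry $u\mapsto u(Z_\infty)$ on continuous functions, and hence on all of $L^2(\mu)$. The walk from $\rt$ follows the vertical path to a given $x$ with positive probability, so the convergence also holds in $L^2(\PP_x)$. Thus $f_n\to Hu$ pointwise, and Fatou's lemma gives $\en_X[Hu]\le C\N_\beta(u)$.

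\emph{Lower bound.} Put $g=Hu$ and $g_n(\omega)=g(\omega_n)$. Let $\|\cdot\|$ be the norm of $L^2(\mathbf p)$. By \eqref{mix}, the maps $u\mapsto g_n$ are contractions. For continuous $u$, \eqref{poly} shows that $g_n\to u\circ\kappa$ uniformly. So $\|g_n-u\circ\kappa\|\to0$ for every $u\in L^2(\mu)$.

By (A1), the numbers $e_n=\lambda^{-n}\|g_n-g_{n-1}\|^2$ have sum at most $\en_X[g]$. Since
\[
\lambda^{-n/2}\|u\circ\kappa-g_n\|\le\sum_{j\ge1}\lambda^{j/2}e_{n+j}^{1/2},
\]
Young's inequality gives
\begin{equation}\label{hardy}
\sum_{n\ge0}\lambda^{-n}\|u\circ\kappa-g_n\|^2\le C\en_X[g].
\end{equation}
The term $n=0$ bounds $\Var(u;K)$. Let $n\ge1$ and $Q=Q_n(z)\ne\emptyset$. If $\kappa(\omega)\in B(z,br^n)$, then $\omega_n\in Q$. Comparing $u$ with the $p$-weighted mean of $g$ on $Q$, we get
\[
\Var(u;B(z,br^n))\le2\int_{\{\omega_n\in Q\}}|u\circ\kappa-g_n|^2d\mathbf p+\sum_{x,y\in Q}\frac{p_xp_y}{p(Q)}|g(x)-g(y)|^2.
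\]
Integration in $z$ and \eqref{cb} yield
\[
\lambda^{-n}D_u(br^n)\le C\lambda^{-n}\|u\circ\kappa-g_n\|^2+C\sum_{x\ne y\in\J_n}c_b(x,y)|g(x)-g(y)|^2.
\]
Sum over $n$, and use (A3), \eqref{hardy} and \eqref{disc}.
\end{proof}

For a ball $B$ of positive measure,
\begin{equation}\label{var}
\Var(u;B)=\frac1{2\mu(B)}\iint_{B\times B}|u(\xi)-u(\eta)|^2d\mu(\xi)d\mu(\eta).
\end{equation}
By scaling and invariance under isometries, the set $\{(z,t):\xi,\eta\in B(z,t)\}$ has mass $2C_{d,\beta}\rho^{-\beta}$ for the measure $t^{-d-\beta-1}dz\,dt$, with a constant $C_{d,\beta}\in(0,\infty)$. Substituting \eqref{var} in \eqref{Nb} therefore gives the formula with $V_*$ in Theorem \ref{B}. Next we compare it with
\[
I_a(u)=\iint_{\xi\ne\eta}\frac{|u(\xi)-u(\eta)|^2}{V_a(\xi,\eta)\,|\xi-\eta|^\beta}\,d\mu(\xi)d\mu(\eta).
\]

\begin{proposition}\label{Va}
For every $\mu$ and $a>0$, $I_a\le C\N_\beta$. If $\mu$ is doubling, or is a self-similar measure of an IFS with the WSC, then $I_a\asymp\N_\beta$.
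\end{proposition}

\begin{proof}
Covering by cubes of diameter less than $at/2$ shows that
\[
\int_{|\eta-\xi|\le t}\frac{d\mu(\eta)}{\mu(B(\eta,at/2))}\le C.
\]
So the measure $\mathbf 1_{\{t/2<\rho\le t\}}V_a^{-1}\,\mu\otimes\mu$ has marginals at most $C\mu$. Apply Lemma \ref{Schur} and sum over $t=2^{-j}$. This proves the first assertion.

Put $R=2+2a$. We claim that, in both cases of the second assertion, for all $\zeta\in K$ and $t>0$ there is $t'$ with
\begin{equation}\label{good}
t\le t'\le Ct,\qquad\mu(B(\zeta,Rt'))\le C\mu(B(\zeta,t')).
\end{equation}
This is clear if $\mu$ is doubling. Under the WSC, let $N_0$ be the bound in its definition, and put $t_j=R^jt$. If $t_{2N_0}>1$, take $t'=\max\{t,2\}$. Otherwise let $n=n(t_{2N_0})$, and let $\mathcal C_j$ be the set of $x\in\J_n$ whose cells meet $B(\zeta,t_j)$.

For $0\le j\le2N_0$, the sets $\{S_x:x\in\mathcal C_j\}$ increase and have between $1$ and $N_0$ elements. So $\mathcal C_j=\mathcal C_{j+2}$ for some $j\le2N_0-2$. Each $x\in\mathcal C_j$ has a descendant, a fixed number of levels below it, whose cell meets $B(\zeta,t_j)$ and has diameter at most $t$. That cell lies in $B(\zeta,t_{j+1})$. By (P),
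\[
\mu(B(\zeta,t_{j+2}))\le p(\mathcal C_{j+2})=p(\mathcal C_j)\le C\mu(B(\zeta,t_{j+1})).
\]
This proves \eqref{good}.

Suppose now that $B(z,t)$ contains a point $\zeta\in K$. Apply \eqref{good} with $2t$ in place of $t$, and put $B'=B(\zeta,t')$. Then $B(z,t)\subset B'\subset B(z,Ct)$, and $V_a\le C\mu(B')$ on $B'\times B'$. By \eqref{var},
\[
\Var(u;B(z,t))\le\Var(u;B')\le C\iint_{B(z,Ct)^2,\ \xi\ne\eta}\frac{|u(\xi)-u(\eta)|^2}{V_a(\xi,\eta)}\,d\mu(\xi)d\mu(\eta).
\]
Integrating against $t^{-d-\beta-1}dz\,dt$ gives $\N_\beta(u)\le CI_a(u)$.
\end{proof}

Let $\mathcal D_K=\{u\in L^2(\mu):\N_\beta(u)<\infty\}$. By Theorem \ref{energy} this is the domain of $\en_K$. The form is Markovian by \eqref{Sil}. It is closed by Fatou's lemma, since $L^2$-convergence implies pointwise convergence of the Poisson integrals. The next proposition completes the proof of Theorem \ref{B}.

\begin{proposition}
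If $\beta<2$, then the Lipschitz functions are dense in $\mathcal D_K$ for the form norm. Hence $(\en_K,\mathcal D_K)$ is a regular Dirichlet form on $L^2(K,\mu)$.
\end{proposition}

\begin{proof}
A Lipschitz function $u$ has $D_u(t)\le C\min\{t^2,1\}$, so it belongs to $\mathcal D_K$. Now let $u\in\mathcal D_K$ and $t>0$. Let $\bar u(z)$ be the $\mu$-mean of $u$ on $B(z,3t)$, or $0$ if this ball is null. It is bounded on the $2t$-neighbourhood of $K$. Take a smooth $\varphi$ supported in $B(0,1)$ with integral $1$, and put
\[
u_t(\xi)=t^{-d}\int\varphi\Big(\frac{\xi-z}t\Big)\bar u(z)\,dz,\qquad\psi(\xi)^2=t^{-d}\int_{B(\xi,3t)}|u(\xi)-\bar u(z)|^2dz.
\]
Then $u_t$ is Lipschitz on $K$, and $\int\psi^2d\mu=3^dD_u(3t)$. Subtracting the constant $u(\xi)$ from $\bar u$ and using the Cauchy--Schwarz inequality, we get
\[
|u_t(\xi)-u(\xi)|\le C\psi(\xi),\qquad|u_t(\xi)-u_t(\eta)|\le Ct^{-1}|\xi-\eta|\,\psi(\xi)\quad\text{if }|\xi-\eta|\le2t.
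\]
The first bound gives $\|u-u_t\|_2^2\le CD_u(3t)$, and hence $D_{u-u_t}(t')\le CD_u(3t)$ for all $t'$. The second bound and \eqref{var} give $D_{u_t}(t')\le C(t'/t)^2D_u(3t)$ for $t'\le t$. Since $\beta<2$,
\[
\N_\beta(u-u_t)\le2\int_0^tD_u(t')\frac{dt'}{t'^{\,\beta+1}}+Ct^{-\beta}D_u(3t)\le C\int_0^{6t}D_u(t')\frac{dt'}{t'^{\,\beta+1}}.
\]
This tends to $0$ with $t$, and so does $\|u-u_t\|_2$.
\end{proof}

\noindent\emph{Remarks.} (1) No larger range of $\beta$ works for all measures. For Lebesgue measure on $[0,1]$ and $\beta\ge2$, the space $\mathcal D_K$ contains only constants. We do not address the question, left open in \cite{KLW1}, of regularity between $2$ and the critical exponent of a given set.

(2) For general measures, $V_*$ cannot be replaced by $V_a$. Give the points $2^{-j}$, $j\ge0$, masses $m_j$ proportional to $2^{-j^2}$, and let $u_k$ be the indicator of $\{2^{-k}\}$. Balls containing $2^{-k}$ and $2^{1-k}$ show that $\N_\beta(u_k)\ge C^{-1}2^{k\beta}m_k$. On the other hand, $V_3(2^{-i},2^{-j})\ge m_{i-1}$ for $1\le i<j$, which gives $I_3(u_k)\le Cm_k$. We do not know whether this can happen for a self-similar measure without the WSC.

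\end{document}
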